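# The halting problem on a two-way tape is decidable with asymptotic probability one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm that never errs and that decides the halting problem for all but a vanishing proportion of $n$-state Turing machines with a two-way infinite tape. This answers a question of Hamkins and Miasnikov. The proof determines what a random machine does: it halts in linear time, repeats a configuration in linear time, or is shown not to halt by a backward search of bounded depth. Halting and non-halting both have probability bounded away from zero.

## 1. Introduction

An *$n$-state program* is a map
$$[n]\times\{0,1\}\to([n]\cup\{\mathrm{halt}\})\times\{0,1\}\times\{-1,+1\}.$$
It is started in state 1 on a two-way infinite tape of zeros. A set of programs has *asymptotic probability one* if its proportion among the $(4n+4)^{2n}$ programs with $n$ states tends to 1.

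**Previous results.** Hamkins and Miasnikov [6] proved that on a *one-way* tape the halting problem is decidable with asymptotic probability one. The reason is that the head almost always falls off the tape before any state repeats. They asked whether the theorem holds for two-way tapes, and whether even a majority of instances can be decided there.

For two-way tapes they obtained the proportion $e^{-2}\approx13.5\%$, from the programs with no halting instruction. Testing whether the halt state is reachable in the state graph raises this to about $20.3\%$, by Grusho's theorem on random automata [5]. I know of no better earlier bound.

Bienvenu, Desfontaines and Shen [2] record the two-way question as open. They prove that for optimal machines, in the sense of Kolmogorov complexity, no algorithm has failure rate tending to zero. Rybalov proved that for Turing machines the failure rate cannot be exponentially small [10], and that it cannot tend to zero if only suitably normalized programs are counted [11].

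**New results.**

**Theorem 1.** *For every $\varepsilon>0$ there are $C$ and $k$ such that, for all large $n$, all but an $\varepsilon$ fraction of the $n$-state programs have one of the following properties.*

1. *The program halts within $Cn$ steps.*
2. *The program repeats a configuration within $Cn$ steps.*
3. *Every halting computation of the program, from any state and any tape, has at most $k$ steps.*

**Theorem 2.** *There is a polynomial-time decidable set of programs, of asymptotic probability one, on which the two-way halting problem is decidable in polynomial time.*

**Theorem 3.** *The proportion $p_n$ of $n$-state programs that halt satisfies $0<\liminf p_n\le\limsup p_n\le1-e^{-2}$.*

*Proof of Theorem 2 from Theorem 1.* Simulate $n^2$ steps. Answer "yes" if the program halts and "no" if a configuration repeats. Otherwise put $k=\lceil\log_2n\rceil$ and try every state with every content of the $2k+1$ cells nearest the head. If none of these configurations halts in exactly $k+1$ steps, answer "no". This is correct, because the last $k+1$ steps of a long halting computation would provide such a configuration. By Theorem 1 the algorithm answers with probability tending to 1. ∎

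The two non-halting tests are standard in busy beaver searches, where they are called cycle detection and backward reasoning [1, 8]. Both yield elementary proofs, so the halting status of almost every program is provable in Peano arithmetic. I do not prove that $p_n$ converges.

**Outline.** States begin to repeat after about $\sqrt n$ steps, whereas halting takes order $n$ steps. New randomness enters only when an instruction is used for the first time. The main task is to show that such steps keep occurring unless the machine enters a short loop (Proposition 8).

Section 2 proves estimates for short runs that hold for all tapes at once, and Section 3 transfers them to the actual computation. Section 4 shows that a path made entirely of used instructions must, with few exceptions, copy a long stretch of the past. Section 5 shows that such copying cannot trap the machine. Sections 6 and 7 show that an untrapped machine finds almost every instruction that backward reasoning does not exclude.

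## 2. Short runs of a random table

A *table* $M$ assigns to each *entry* $(q,b)\in[n]\times\{0,1\}$ a target state in $[n]$, a bit to write and a move, all independent and uniform. We obtain a uniform program by marking each entry independently with probability $1/(n+1)$ and making the marked entries halt. Marks are ignored until Section 7.

Tapes are indexed relative to the head. The *$D$-run from $(q,w)$* is the sequence of entries used in the first $D$ steps from state $q$ and tape $w$. Steps are numbered from 0. A run is a walk in the multigraph whose vertices are the states and whose edges are the entries. It is *simple* if no state repeats. Cycles ignore orientation unless they are called directed.

The *trace* of a run lists the bits read, the bits written and the moves. In the *ideal run* on $w$, the written bits and the moves are independent and uniform.

Put
$$r=\lceil\log_2 n\rceil^2,\qquad T=nr.$$
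The parameters $D,\ell,L,H,\Lambda$ always lie between $r$ and a fixed power of $r$. In a bound such as $D^{O(1)}$ the exponent is an absolute constant. *Negligible* means $n^{-\omega(1)}$, and *whp* means with probability $1-o(1)$. We ignore rounding.

We use two standard facts about an $m$-step simple random walk. It stays below $x\geq1$ with probability $O(x/\sqrt m)$, and it stays in an interval of length $x$ with probability $O(e^{-cm/x^2})$.

We often reveal $M$ gradually. Suppose at most $m$ states are known in advance. We perform at most $m$ operations, each of which draws a uniform state or queries a new entry at a known state. An operation is a *collision* if the drawn state or the target is already known. Then
$$\Pr(\text{at least }k\text{ collisions})\le(2m^2/n)^k.\tag{1}$$
A run from a drawn state can be coupled with the ideal run until its first collision.

The next two proofs use a sampling argument in the style of [7].

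**Lemma 1.** *Fix at most $2^{D^2}$ pairs $(w,A)$, where $A$ is a set of traces of length $D$. Let $p$ be the ideal probability of $A$ on $w$. Except with negligible probability, for each pair the fraction of $D$-runs on $w$ with trace in $A$ is at most $2p+D^{O(1)}/n$, and at most $p+D^{O(1)}/\sqrt n$.*

*Proof.* Call the fraction $f$. Revealing the runs from $K$ independent uniform states gives
$$\mathbb Ef^K\le\big(p+K(D+1)^2/n\big)^K.$$
Apply Markov's inequality with ratio 2 and $K=D^3$, and then with ratio $1+n^{-1/2}$ and $K=\sqrt nD^3$. Each failure probability is at most $2^{-D^3}$. ∎

**Lemma 2.** *Fix at most $2^{D^2}$ procedures. Each takes $k\le2$ states as input and queries at most $4D$ entries, always at an input state or an earlier target. Its graph consists of the inputs and the queried entries. Except with probability $2^{-D^2}$, for every procedure and every state $z$, at most $D^{O(1)}$ inputs give a graph in which every component contains $z$ or a cycle.*

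*Proof.* Let $N$ count these inputs. Run the procedure on $K=D^3$ uniform inputs, with $z$ known in advance. If all of them are counted by $N$, the union of their graphs has at least as many edges as vertices other than $z$. There were therefore at least $kK$ collisions. By (1), $\mathbb EN^K\le D^{O(K)}$. Markov's inequality and a union bound finish the proof. ∎

In particular, except with probability $2^{-D^2}$:
$$\text{for all }w,z,\text{ at most }D^{O(1)}\text{ of the }D\text{-runs on }w\text{ are non-simple or visit }z.\tag{2}$$

**Lemma 3.** *Except with negligible probability, every simple run of $D^4$ steps takes the head to distance $D$ from its starting point.*

*Proof.* For a fixed state and fixed contents of $[-D,D]$, the failure probability is $O(e^{-cD^2})$. There are $n2^{2D+1}$ choices. ∎

We next estimate how often one run can follow another. Let $\Lambda\ge r^{1000}$, let $\gamma$ be a trace of length $\Lambda$, and let $s\le s'<\Lambda$. Write $R(s,s')$ for the number of cells scanned in steps $s,\dots,s'$. Their contents just before step $s$ form a pattern around the head. Another run that arrives in the state of step $s$ copies steps $s,\dots,s'$ exactly when it has this pattern around its head.

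Let $m_w(s,s')$ be the expected number of times $t<\Lambda$ at which the ideal run on $w$ has this pattern. Call $\gamma$ *tame for $w$* if $R(s,s')\ge r$ whenever $s'-s\ge r^4$, and
$$\sum_{s\le s'}\big|m_w(s,s')-\Lambda2^{-R(s,s')}\big|\le\Lambda^{0.95}\qquad\text{for every }s'.$$

**Lemma 4.** *An ideal run $\gamma$, on any tape, is tame for $w$ with probability at least $1-1/n$.*

*Proof.* The condition on $R$ fails with negligible probability.

By time $t$, the ideal run on $w$ has written every cell within distance $r$ of its head, except with probability $O(r/\sqrt{t+1})$. In that case it matches a pattern of size $R$ with probability $2^{-R}$ if $R\le r$, and with probability at most $2^{-r}$ otherwise. So every summand is $O(r\sqrt\Lambda)$.

Call $s$ *special* unless, on some side of the head, both the cells that $\gamma$ wrote before step $s$ and the cells it scans in the next $\Lambda^{0.4}$ steps extend to distance $2r$. Given any past, the expected number of later special times below $\Lambda$ is $O(r^2+r\sqrt\Lambda\cdot r\Lambda^{-0.2})$. Whether $s$ is special becomes known with delay $\Lambda^{0.4}$. So the conditional expected number of special times still to be revealed is always at most $2\Lambda^{0.4}$. Applying Markov's inequality $r$ times in succession, there are $O(r\Lambda^{0.4})$ special times, except with probability $2^{-r}$.

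The special times and the times with $s'-s\le\Lambda^{0.4}$ thus contribute $O(r^2\Lambda^{0.9})$ to the sum.

For any other $s$, the pattern includes the cells at distances $r+1,\dots,2r$ on one side, and $\gamma$ wrote these cells. Except with negligible probability, no $r$ consecutive cells written by $\gamma$ ever spell a subword of $w|_{[-2\Lambda,2\Lambda]}$. To match the pattern, the ideal run on $w$ must therefore have written one of these cells. It has then also written the cells at distances $1,\dots,r$. Hence the summand is at most $\Lambda2^{-r}$. ∎

Put $h=\lceil11\log_2r\rceil$. A *lock* is a simple run of $h$ steps, all moving right. It is *heavy for $w$* if more than $\Lambda/r^4$ of the $\Lambda$-runs on $w$ contain it.

**Lemma 5.** *Except with negligible probability, for every $w$ at most $\Lambda^{O(1)}$ of the $\Lambda$-runs on $w$ contain a lock that is heavy for $w$.*

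*Proof.* Fix $w$. Call a run *defective* if it is not simple, is not tame, or forms with another run on $w$ a connected graph containing a cycle. By Lemmas 1 and 2 there are $\Lambda^{O(1)}$ defective runs.

A *bundle* is a sequence of $r$ simple runs on $w$, with distinct starts and lengths at most $\Lambda$, such that:

- all of them end with the same lock;
- the union of any two is a tree;
- each satisfies $\sum_s m_w(s,s')\le\Lambda/r^6$, where $s'$ is its last step and $s$ ranges up to the first step of the lock.

A tame run cut at the end of a lock satisfies the last condition, since the sum is at most $\Lambda(r^42^{-h}+\Lambda2^{-r})+\Lambda^{0.95}$. So a heavy lock that lies on no defective run yields at least $(\Lambda/2r^4)^r$ bundles.

There are at most $n\Lambda$ choices for the first run of a bundle. Each later run must follow an earlier one from its first meeting with the earlier runs. For a uniform start, the probability of first meeting at step $s$ of a given earlier run, and then following it, is at most $m_w(s,s')/n$. Hence the expected number of bundles is at most
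$$n\Lambda(\Lambda/r^5)^{r-1}\le\tfrac12(\Lambda/2r^4)^r.$$

We now use maximal disjoint families, as in [4]. Bundles on disjoint sets of states occur independently. By Markov's inequality, the probability that there are $\Lambda^2$ such heavy locks whose families of runs are mutually state-disjoint is at most $2^{-\Lambda^2}$. This allows a union bound over $w$.

By (2), a maximal disjoint collection covers $\Lambda^{O(1)}$ states. Every heavy lock lies on a defective run or on a run through one of these states. By (2) there are $\Lambda^{O(1)}$ heavy locks, and each lies on $\Lambda^{O(1)}$ runs. ∎

## 3. The run on the blank tape

Put $\ell=r^{500}$. Let $L\ge\ell^{250}$ be a power of $\ell$, to be fixed in Section 5.

The *blank run* is the infinite run of $M$ from state 1 on the zero tape. Let $q_t$ and $w_t$ be its state and tape before step $t$, and let $e_t$ be the entry used at step $t$. Step $t$ is *fresh* if $e_t$ has not been used before. The *$D$-window after $t$* consists of steps $t+1,\dots,t+D$. Let $\mathcal F_t$ record $e_0,\dots,e_t$ with their written bits and moves.

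**Resampling.** Suppose step $t$ is fresh. Let $M^q$ be $M$ with the target of $e_t$ changed to $q$. For an independent uniform $q$, the tables $M^q$ and $M$ have the same conditional law given $\mathcal F_t$. The window after $t$ in $M^q$ agrees with the run of $M$ from $(q,w_{t+1})$ until $e_t$ is used again.

Let $\mathcal G$ be the event that the conclusions of Lemmas 1, 2, 3 and 5 hold for the finitely many parameters and families used below. Its complement has negligible probability. Let $\sigma$ be the first $t$ at which one of the following happens.

- (S1) Steps $t-L+1,\dots,t$ are all non-fresh.
- (S2) There have been $n^{1/4}$ fresh steps followed by $\ell$ non-fresh steps.
- (S3) $\Pr(\mathcal G^c\mid\mathcal F_t)>1/n$.
- (S4) $t=T$.

By Markov's inequality, (S3) has negligible probability. At a fresh time $t<\sigma$, resampling, Lemma 1 and (2) give
$$\Pr(A\mid\mathcal F_t)\le2p+D^{O(1)}/n,\qquad|\Pr(A\mid\mathcal F_t)-p|\le D^{O(1)}/\sqrt n.\tag{3}$$
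Here $A$ is an event about the trace of the $D$-window after $t$, and $p$ is its ideal probability on $w_{t+1}$. The families of events used below have $2^{O(D)}$ members, as Lemma 1 permits.

Every time in $[1,\sigma]$ has a fresh step among the preceding $L$ steps. Call it *late* if it has none among the preceding $\ell$ steps. There are at most $Ln^{1/4}$ late times.

We need three more definitions.

- Time $t$ is a *$D$-edge time* if some cell within distance $D$ of the head has not been visited before $t$.
- A word of length $r^3$ is *in view* if it occupies visited cells within distance $L$ of the head, not including the head's cell.
- Given $H\ge L^3$, a time $t\ge3H$ is *new* if the following hold.
  1. The states $q_{t-2H},\dots,q_t$ are distinct.
  2. All cells within distance $L$ of the head after step $t$ were written in the last $H$ steps.
  3. No word of length $\ell^5$ on these cells has so far appeared at any other position. Nor has it appeared at its present position at a time after which all its cells were visited again.

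**Lemma 6.** *Statements (a) and (b) hold except with negligible probability.*

*(a) For $D\ge\ell$, there are at most $\sqrt nD^{O(1)}$ $D$-edge times up to $\sigma$. At only $L^{O(1)}$ times up to $\sigma$ are there unvisited cells within distance $L$ on both sides of the head.*

*(b) Each word is in view at only $L^{O(1)}$ times up to $\sigma$.*

*(c) The expected number of times $t<\sigma$ that are not new is $O(TL/\sqrt H)$.*

*Proof.* We first show that, except with negligible probability, the following holds.

> (∗) Suppose cell $y$ is not visited during a time interval $I\subseteq[1,\sigma]$. Then the times in $I$ at which the head is within distance $D$ of $y$ are covered by $r+1$ windows of length $D^4$ after fresh steps. If $D<L$, late times are excepted.

Fix $y$ and the start of $I$. Greedily choose fresh times more than $(2D)^3$ apart at which the head is within $2D$ of $y$. By (3), each is followed within $(2D)^3$ steps by a visit to $y$, with conditional probability at least $1/2$. So $I$ contains at most $r$ of them, except with probability $2^{-r}$. Their windows, together with the window after the last fresh step before $I$, give the cover. A union bound proves (∗).

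(a) Let $Y_s$ be the move at step $s$ if $[s-\ell,s-1]$ contains a fresh time below $\sigma$, and let $Y_s=0$ otherwise. Applying (3) at the first such time gives
$$|\mathbb E(Y_s\mid\mathcal F_{s-\ell-1})|\le\ell^{O(1)}/\sqrt n.$$
Apply Azuma's inequality in each residue class modulo $\ell+1$, and add the moves at late times. This shows that the head stays within $\sqrt n\,\ell^{O(1)}$ of the origin up to $\sigma$. Now apply (∗) to each cell, with $I$ the time before its first visit. For the second assertion, apply (∗) with $y=3L$ and $D=6L$.

(b) Suppose $u$ is in view, say to the right of the head, and let $y$ be its rightmost cell. The last visits to its other cells occur after the last visit to $y$, in order from right to left. By (∗) with $D=L$, some $r$ consecutive cells of $u$ received their present contents within a single $L^4$-window after a fresh step.

For a fixed word $v$ of length $r$, an ideal $L^4$-window writes $v$ on consecutive cells with probability at most $L^{O(1)}2^{-r}$. By (3), the conditional probability for a real window is at most $L^{O(1)}/n$. Chernoff bounds in residue classes modulo $L^4$ show that, simultaneously for all $v$, only $L^{O(1)}$ windows write $v$. By (∗), each copy so written stays unvisited within distance $L$ of the head for only $L^{O(1)}$ times. This proves (b).

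(c) Fix $t\ge3H$. Condition 1 fails with probability $n^{-1+o(1)}$, by (2) and resampling at the first fresh time after $t-3H$.

Let $\tau$ be the first fresh time at or after $t-H$. By (3), except with probability $O(L/\sqrt H)$, all the cells in condition 2 are written after $\tau$. Assume that they are.

Consider a forbidden appearance of a word at a time after $\tau$, within distance $2H$ of the head's position at time $\tau$. Given the moves of an ideal run, this imposes $\ell^5$ equations. Each equates a written bit with a constant or with a different written bit, and each bit occurs in at most two equations. So the ideal probability is negligible, and by (3) the real probability is $n^{-1+o(1)}$.

A word with any other forbidden appearance had already appeared by time $\tau+1$. It therefore belongs to an $\mathcal F_\tau$-measurable list of at most $\ell^5T+1$ words. Fix a word on this list. Assume that $(\tau,t]$ contains no late time, which excludes only $n^{1/4+o(1)}$ values of $t$.

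If the word is now on the cells in question, it has two subwords of length $r^3$ that avoid the head and are more than $2\ell^4$ cells apart. Repeat the first paragraph of (b) with $D=\ell$. Each subword contains $r$ consecutive cells written in one $\ell^4$-window after a fresh time in $[\tau,t]$. The two windows are disjoint, because the cells are far apart. By (3) this has conditional probability $n^{-2+o(1)}$. Summing over the list proves (c). ∎

## 4. Paths made of used entries

Let $H\ge L$. A *probe* on a tape $w$ is a triple $(x,s,x')$ with $x,x'\in[n]$ and $0\le s\le2H$. It is executed as follows.

1. Run $s+1$ steps from $(x,w)$. Call this run $\gamma$.
2. Alter the target of the last entry used to $x'$.
3. Continue for $L$ steps from state $x'$ with the current tape. Call this run $\rho$.

A *path* of the probe is a simple sub-run of $\rho$ that does not use the altered entry. It is therefore a run of $M$.

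Put $a_0=r^{100}$. For $a\ge a_0$, a rightward *$a$-ladder* is a path that ends on first reaching displacement $r^2a$. Its first passages at the multiples of $a$ divide it into $r^2$ *rungs*. Leftward ladders are defined symmetrically.

The blank run *traverses* a sequence of entries if it uses them consecutively. A *contact* with a path $P$ is a maximal interval of times in $[0,\sigma]$ during which the blank run traverses part of $P$.

**Lemma 7.** *There is an absolute constant $c_0$ such that the following holds with probability at least $1-H^{-5}$. For every $w$ there is a set $Z(M,w)$ of $H^{O(1)}$ states such that every path $P$ of a probe on $w$ that avoids $Z(M,w)$ has these properties.*

*(i) At most $c_0$ contacts with $P$ contain an $L$-edge time.*

*(ii) If $P$ is a ladder and all its entries are used before a time $t\le\sigma$, then one of its rungs is traversed before $t$.*

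*Proof.* Put $\Lambda=H^6$. All windows in this proof have length $\Lambda$ and follow fresh times below $\sigma$. Only $2^{O(H)}$ tapes $w$ matter. A probe, together with a path, a rung size, a direction and a bounded number of marked positions, can be chosen in at most $n^3$ ways. We build $Z$ in four steps.

**Step 1: bad windows.** For a sequence $Y$ of entries, let $N_t(Y)$ count the $\Lambda$-runs on $w_{t+1}$ that traverse $Y$ before making any use of $e_t$. This number does not depend on the target of $e_t$.

Call the window after $t$ *bad* if it is not simple, visits $q_t$, or contains a lock $Y$ with $N_t(Y)>\Lambda/r^4$. By resampling, (2) and Lemma 5, the expected number of bad windows is $\Lambda^{O(1)}$. So with probability at least $1-1/\Lambda$ there are $\Lambda^{O(1)}$ of them. Put their states in $Z$, together with $q_0,\dots,q_\Lambda$.

**Step 2: isolated locks.** A lock is *isolated* if each of its inner states is the target of only one entry of $M$. We show that, except with negligible probability, no $w$ has $H$ state-disjoint paths of length $a_0$ none of which contains an isolated lock.

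Fix $w$ and $H$ probes, with their inputs known in advance, and execute them. By (1), there are at most $4H$ collisions, except with probability $n^{-4H+o(H)}$.

List the entries in the order in which they are first queried. The list splits into at most $6H$ runs, each ending at a collision or at the end of some $\gamma$ or $\rho$. Call their endpoints *singular*. Any other state of the explored graph has one incoming and one outgoing queried entry, and these are consecutive in the list.

Among $H$ disjoint paths, at least half contain at most 24 singular states. Each of these contains $a_0/30$ consecutive terms of the list with no singular inner state. There are $H^{O(H)}$ choices for the positions of these stretches. Fix the positions and cut the stretches into blocks of length $h$.

The moves in the list are independent and uniform. So at least $m=Ha_02^{-h}/(200h)$ blocks move only to the right, except with probability $e^{-\Omega(m)}$. These blocks are locks. Given the exploration, each is isolated with probability at least $(1-h/n)^{2n}\ge e^{-3h}$.

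When balls are thrown independently, the probability that several disjoint bins are all occupied is at most the product of the individual probabilities [3]. So none of these locks is isolated with probability at most $\exp(-me^{-3h})\le e^{-rH}$.

These bounds allow a union over the $2^{O(H)}n^{3H}$ choices. Add to $Z$ the states of a maximal disjoint family of such paths. Every rung that avoids $Z$ now contains an isolated lock.

**Step 3: few contacts in a short time.** A *merge* of a run with a probe is a state that is the target both of an entry of the run and of a different entry queried by the probe. Call a simple $\Lambda$-run *tangled* if it has five merges with some probe on $w$.

Fix another tape $w'$. Revealing $K=\Lambda^2$ disjoint tangled runs on $w'$, together with their probes, produces at least $5K$ collisions. There are at most $n^{4K}$ choices of starts and probes. By (1) and (2), except with probability $O(2^{-\Lambda^2})$, for all $w,w'$ the fraction of tangled runs on $w'$ is at most $p=\Lambda^{O(1)}/n$.

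Call a fresh time $t<\sigma$ tangled if its window avoids $q_t$ and is tangled, as witnessed by a probe that does not query $e_t$. For fixed $w$, let $U$ be the number of tangled times.

Let $E_t(j)$ be the event that $t$ is tangled and that at least $j$ tangled times below $t-\Lambda$ have witnesses that do not query $e_t$. Resample at $t$. If $M^q\in E_t(j)$, then $M$ has $U\ge j$, and the run of $M$ from $(q,w_{t+1})$ is tangled. Hence
$$\Pr(E_t(j))\le p\Pr(U\ge j)+O(2^{-\Lambda^2}).$$

Put $m=\max(4Tp,\Lambda^3)$. Suppose $j\le3\Lambda m$ and $U\ge j+3m$, and fix witnesses for the first $j+m$ tangled times. At most $4H(j+m)/m\le\Lambda^2$ entries are queried by more than $m$ of these witnesses. Fresh steps use distinct entries, so $E_t(j)$ holds for at least $m$ of the next $2m$ tangled times. Summing over $t$ gives
$$\Pr(U\ge j+3m)\le\tfrac14\Pr(U\ge j)+O(T2^{-\Lambda^2}).$$
Iterating gives $\Pr(U\ge3\Lambda m)\le2^{-\Lambda}$, which allows a union bound over $w$. Add to $Z$ the states of all windows after tangled times.

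Now let $P$ avoid $Z$, and suppose that seven contacts with $P$ begin within $\Lambda/2$ steps. Among the fresh times in the preceding $\Lambda/4$ steps, choose one whose entry is not queried by the probe. Its window meets $P$, so the window is not bad and the time is not tangled. The seven contacts therefore begin at distinct states. Each of these states is a merge, except possibly the first state of $P$ and the first state of the window. This gives five merges, a contradiction. Hence
$$\text{every time interval of length }4\Lambda\text{ meets }O(1)\text{ contacts with }P.\tag{4}$$

**Step 4: few widely separated visits.** A *violation* is a path $P$ that avoids the current $Z$, together with times up to $\sigma$ that are pairwise more than $2\Lambda$ apart. There are two types.

- Type I: there are seven times. Each is an $L$-edge time at which an entry of $P$ is used.
- Type II: $P$ is a ladder and there are $r$ times. At these times the blank run begins to traverse the first isolated locks of $r$ different rungs.

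While a violation exists, choose one and add to $Z$ all states visited within $2\Lambda$ steps of its times. The times of all the chosen violations are then pairwise more than $2\Lambda$ apart. We show that choosing $H$ violations of the same type has negligible probability.

Fix $w$ and $H$ probes with their paths. Reveal the probes, and then all entries whose targets are states of the probes. Let $G$ be the set of revealed entries. Except with probability $e^{-H^2}$, we have $|G|\le H^3$. Condition on this information. It determines the isolated locks on the paths. The unrevealed entries remain independent, with targets uniform on a set of $n-n^{o(1)}$ states.

Fix sub-runs $Y_1,\dots,Y_k$ of the paths, stopping times $\tau_1,\dots,\tau_k$, and a number $N=n^{o(1)}$, where $k\le rH$. Let $A_j$ be the following event.

- The times $\tau_1<\dots<\tau_j<\sigma$ are fresh and more than $\Lambda$ apart, and their entries are outside $G$.
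- For each $i\le j$, the window after $\tau_i$ traverses $Y_i$ before using $e_{\tau_i}$, and $N_{\tau_i}(Y_i)\le N$.

We claim that, conditionally on the revealed information,
$$\Pr(A_j)\le\frac{2N}{n}\Pr(A_{j-1})+\Pr\big((2)\text{ fails for }D=\Lambda\big).\tag{5}$$

Group together the tables that differ only in the target of $e=e_{\tau_j}$. Suppose a group contains a table $M$ that satisfies $A_j$ and (2). The number $N_{\tau_j}(Y_j)$ is constant on the group, so at most $N$ tables of the group satisfy $A_j$.

Changing the target of $e$ to $q$ leaves the earlier windows unchanged. It can increase an earlier $N_{\tau_i}(Y_i)$ only through runs that use $e$. There are $\Lambda^{O(1)}$ such runs, and each first uses $e$ with a tape that does not depend on $q$. For each resulting tape, only $\Lambda^{O(1)}$ values of $q$ lead to $Y_i$ or back to $e$. So all but $n^{o(1)}$ tables of the group satisfy $A_{j-1}$. This proves (5).

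Iterating (5) bounds $\Pr(A_k)$ by $(2N/n)^k$, plus an error whose mean is at most $k2^{-\Lambda^2}$. This error is negligible even after the union bounds below.

We now attach stopping times to the violations. Put $\beta=\Lambda/r$. To a time in $[i\beta,(i+1)\beta)$ attach the first fresh time at or after $(i-1)\beta$ whose entry is outside $G$. It precedes $i\beta$, because $\beta>(H^3+2)L$. Its window contains the relevant entry or lock, which we take as the sub-run $Y$. This window is not bad, because the path avoids $Z$.

For type II, take $N=\Lambda/r^4$. Each ladder has at most $(er)^r$ choices of rungs, and each lock has at most $T/\beta$ choices of $i$. The total probability is at most
$$2^{O(H)}n^{3H}\Big(er\cdot\frac T\beta\cdot\frac{2\Lambda}{nr^4}\Big)^{rH}=2^{O(H)}n^{3H}(2e/r)^{rH}.$$

For type I, take $N=\Lambda^{O(1)}$ from (2). The attached times are $\Lambda$-edge times. By Lemma 6(a), each can be specified as the $i$-th such time for some $i\le n^{0.51}$. The total probability is at most
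$$2^{O(H)}n^{3H}\big(2Nn^{-0.49}\big)^{7H}.$$

Both bounds are negligible. So the construction ends with $|Z|\le H^{O(1)}$ and with no violation left.

**Conclusion.** Property (i) follows from (4) and the absence of type I violations.

For (ii), note that the initial state is not on $P$. So any use of the last entry of an isolated lock on $P$ completes a traversal of that lock. Choose one traversal before $t$ for the first isolated lock of each of the $r^2$ rungs. If no rung is traversed before $t$, each contact contains at most two of these traversals. By (4) we can select $r$ of them more than $2\Lambda$ apart. This is a type II violation, which is impossible. ∎

## 5. The only traps are loops

A run *contains a loop* if it traverses, twice in succession, a directed cycle with distinct states whose moves sum to zero. The configuration after the second traversal then equals the configuration after the first.

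Let $\alpha\ge250$ be a sufficiently large absolute constant. Put $D_i=\ell^{\alpha^i}$ and $L=D_{c_0+1}$.

**Proposition 8.** *Whp, either $\sigma=T$ or the blank run contains a loop by step $\sigma$.*

For fresh $t<\sigma$, the *continuation with $q$* is the $L$-window after $t$ in $M^q$. Define two $\mathcal F_t$-measurable sets:

- $B_t$ is the set of $q$ for which the first $\ell$ steps of the continuation are non-fresh.
- $C_t$ is the set of $q$ for which all $L$ steps are non-fresh and contain no loop.

It suffices to prove that whp
$$\sum_t|B_t|\le n^{1+o(1)},\qquad\sum_t|C_t|=o(n).\tag{6}$$
Indeed, the events $q_{t+1}\in B_t$ and $q_{t+1}\in C_t$ have conditional probabilities $|B_t|/n$ and $|C_t|/n$. Stop each sum before it exceeds its bound, and apply Markov's inequality. It follows that whp (S2) does not occur, and that (S1) occurs only with a loop.

### 5.1. Ordinary targets

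Assume $\mathcal G$, Lemma 6(a,b), and Lemma 7 with $H=L$. The continuation with $q$ is the run $\rho$ of the probe $(q_t,0,q)$ on $w_t$.

Let $X_t$ consist of $Z(M,w_t)$, the state $q_t$, and the states $q_s$ for those $s\le\sigma$ at which either $0^{r^3}$ or a word in view at time $t+1$ is in view. Then $|X_t|\le L^{O(1)}$.

Call $q$ *ordinary* if the $L$-run from $(q,w_{t+1})$ is simple and avoids $X_t$. In that case this run is $\rho$. By (2), at most $L^{c_1}$ states are not ordinary, for a constant $c_1$.

**Claim.** *Let $q$ be ordinary. Let $P$ be an $a_0$-ladder that begins when $\rho$ first reaches some displacement $j\ge0$ in the ladder's direction. Suppose all entries of $P$ were used before $t$. Then some contact with $P$ contains an $\ell$-edge time, and $0^{r^3}$ occurs in $w_{t+1}$ on the cells across which $P$ advances.*

*Proof.* By Lemma 7(ii), some rung is traversed starting at a time $s<t$. This rung is the first part of $\rho$ to scan the $a_0-1$ cells ahead of its start. So these cells of $w_{t+1}$ agree with the cells ahead of the head at time $s$.

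Let $u$ be the word on the first $r^3$ of these cells, and let $u'$ be the word on the next $r^3$. If $u'$ contained a 1, then $u$ would be in view at both times, and $q_s$ would lie in $X_t$. So $u'=0^{r^3}$. Since $q_s\notin X_t$, this word is not in view at time $s$. One of its cells is therefore unvisited at that time. ∎

Suppose $q\in B_t$ is ordinary. By Lemma 3, $\rho$ begins with an $a_0$-ladder of at most $\ell$ steps. By the Claim, either $t+1$ is an $\ell$-edge time or $0^{r^3}$ is in view at time $t+1$. There are $n^{1/2+o(1)}$ such $t$. Also by the Claim, $\rho$ visits one of the $n^{1/2+o(1)}$ states that occur at $\ell$-edge times. By (2), $|B_t|\le n^{1/2+o(1)}$ for these $t$. For all other $t$ we have $|B_t|\le L^{c_1}$. This proves the first bound in (6).

Next we count the ordinary $q\in C_t$. Discard those $t$ for which, at time $t+1$, either $0^{r^3}$ is in view or there are unvisited cells within distance $L$ on both sides. There are $L^{O(1)}$ such $t$, and they contribute $n^{1/2+o(1)}$ in total.

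For the remaining $t$ that contribute, $t+1$ is an $\ell$-edge time. By symmetry, assume that $0^{r^3}$ does not occur within distance $L$ to the left of the head. By the Claim, $\rho$ never reaches displacement $-r^2a_0$. By Lemma 3, it reaches $2D_i$ within $(2D_i)^4$ steps, for each $0\le i\le c_0$.

Apply the Claim to the $c_0+1$ ladders that begin at the first passages at $D_0,\dots,D_{c_0}$. By Lemma 7(i), two of the resulting edge times lie in the same contact with $\rho$. Let the earlier one, $s$, come from the ladder at $D_i$. The blank run copies $\rho$ throughout this contact. Thus, within $L$ steps after $s$, its head moves $D_{i+1}/2$ to the right before it moves $3D_i$ to the left.

Let $S_i$ be the set of all $\ell$-edge times $s<\sigma$ with this property. Each non-late $s\in S_i$ follows, within $\ell$ steps, a fresh $2\ell$-edge time. Within $2L$ steps of that fresh time, the head moves $D_{i+1}/3$ to the right before it moves $4D_i$ to the left. By gambler's ruin and (3), this has conditional probability $O(D_i/D_{i+1})$. Lemma 6(a) and Markov's inequality give, whp,
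$$|S_i|\le\sqrt n\,\ell^{O(1)}D_i/D_{i+1}.$$

The $(2D_i)^4$-run from $(q,w_{t+1})$ visits $q_s$ for some $s\in S_i$. By (2), this leaves $D_i^{O(1)}|S_i|$ choices of $q$ for each $t$. There are $\sqrt n\,\ell^{O(1)}$ choices of $t$. So, for $\alpha$ large enough, the ordinary targets contribute to $\sum_t|C_t|$ at most
$$n^{1/2+o(1)}+n\sum_{i<c_0}D_i^{O(1)}/D_{i+1}=o(n).$$

### 5.2. The remaining targets

There are at most $L^{c_1}$ other targets for each $t$. It therefore remains to show that $C_t$ is nonempty for only $o(n/L^{c_1})$ times $t$.

From now on let $H=L^{2c_1+6}$. By Lemma 6(c), the expected number of times that are not new is $O(TL^{-c_1-2})$. So we need only consider new times.

By the states of $\gamma$ in a probe we mean those in which its steps begin. Given a set $Z$ of states, call a probe *dangerous* if the states of $\gamma$ are distinct, $\gamma$ writes every cell within distance $L$ of its final head position, and one of the following holds.

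- (a) $\rho$ visits a state of $\gamma$. In addition, either $\rho$ visits $Z$, or the unaltered entries of $\gamma$ and $\rho$ contain a cycle.
- (b) $\rho$ avoids the states of $\gamma$. In addition, either its entries contain two distinct cycles, or it has a simple sub-run from $Z$ to $Z$ that scans at least $r$ cells not scanned earlier by $\rho$.

**Lemma 9.** *With probability at least $1-n^{-1/2}$, for all $w$, all $s$ and all $Z$ with $|Z|\le n^{0.001}$, at most $n^{0.96}$ states $x$ occur in dangerous probes $(x,s,x')$ on $w$.*

*Proof.* In case (a) the graph of the probe is connected. Lemma 2 gives at most $(1+|Z|)n^{o(1)}$ pairs $(x,x')$.

For case (b), let $\mu$ be the uniform measure on tapes. Let $\mathcal B_0$ be the set of tapes on which some $L$-run contains two distinct cycles. For $z\ne z'$, let $\mathcal B_{z,z'}$ be the set of tapes on which some $L$-run has a simple sub-run from $z$ to $z'$ that scans at least $r$ cells for the first time. By (1), $\mathbb E\mu(\mathcal B_0)\le n^{-1+o(1)}$.

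To bound $\mu(\mathcal B_{z,z'})$, take 16 independent uniform pairs of a state and a tape. Suppose that all 16 runs have such a sub-run. Two of these sub-runs coincide with negligible probability, because that prescribes $r$ unread tape bits.

If the sub-runs are distinct, the union of the runs is connected and has at least $\log_216=4$ independent cycles. With $z$ and $z'$ known in advance, this requires at least 21 collisions. Summing over the 16 starting states gives
$$\mathbb E\mu(\mathcal B_{z,z'})^{16}\le n^{-5+o(1)}.$$
So with probability $1-o(n^{-1/2})$, all the sets $\mathcal B_0$ and $\mathcal B_{z,z'}$ have measure at most $n^{-0.1}$.

Fix $w$, $s$ and one of these sets $\mathcal B$. Count the states $x$ for which $\gamma$ has distinct states, writes the required $2L+1$ cells, and leaves a tape that belongs to $\mathcal B$, as witnessed by a run avoiding $\gamma$. Suppose there are at least $n^{0.95}$ such states, and fix a witness for each.

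By (2), each $\gamma$ and its witness meet the $\gamma$ of only $n^{o(1)}$ other states. Put $K=H^2$. Then for at least $\frac12n^{0.95K}$ of the $K$-tuples of states, the runs $\gamma$ are disjoint and every witness avoids all of them.

On the other hand, fix a $K$-tuple whose runs $\gamma$ are disjoint, have distinct states and write the required cells. Condition on all of $M$ except the written bits that give the final contents of these $K(2L+1)$ cells. None of the runs $\gamma$ reads these bits, so the $K$ resulting local tapes are independent and uniform.

The set of tapes with a witness avoiding all the runs $\gamma$ is determined by the conditioning, and it is contained in $\mathcal B$. So the expected number of tuples as above, counted only when $\mu(\mathcal B)\le n^{-0.1}$, is at most $n^{0.9K}$. Our supposition therefore holds together with $\mu(\mathcal B)\le n^{-0.1}$ with probability at most $2n^{-0.05K}$.

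This allows a union bound over $w$, $s$ and $\mathcal B$. Summing over $\mathcal B_0$ and the pairs $z,z'\in Z$ proves the lemma. ∎

Suppose $t<\sigma$ is fresh and new, and $x'\in C_t$. There are more than $L$ fresh times in $[t-2H,t-H]$. For one of them, $\tau$, the continuation with $x'$ does not use $e_\tau$. For fixed $\tau$ and $t$, let $E(\tau,t)$ be the event that all this holds for some $x'$.

Resample at $\tau$. Assume that $M$ satisfies $\mathcal G$ and the conclusions of Lemmas 7 and 9. We show:

> If $M^x\in E(\tau,t)$ with target $x'$, then the probe $(x,t-\tau-1,x')$ on $w=w_{\tau+1}$ is dangerous in $M$ for $Z=Z(M,w)$.

The probe does not use $e_\tau$, so it is the same in $M$ and in $M^x$. Its run $\gamma$ consists of steps $\tau+1,\dots,t$ of the blank run of $M^x$, and $\rho$ is the continuation. The conditions on $\gamma$ hold because $t$ is new.

Suppose the probe is not dangerous. Then the graph of $\rho$, including the altered entry, has at most one cycle. So $\rho$ consists of a simple run, some full turns around a directed cycle, and another simple run.

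*We first find a long simple part of $\rho$.* A simple sub-run uses the altered entry at most once. Applying Lemma 3 to the longer side of that entry, a simple sub-run of $3(2D)^4$ steps reaches distance $D$ from its start. Put $L_0=\ell^{30}$. If the first $L_0$ steps of $\rho$ are simple, they reach distance $\ell^7$.

Otherwise the initial run and the cycle have total length at most $L_0$. If the cycle has displacement zero, there is at most one full turn, because $\rho$ contains no loop. If its displacement is nonzero, every turn after the first $L_0+1$ reads the same word on previously unscanned cells. Since $t$ is new, no word of length $\ell^5$ occurs twice on these cells. So there are at most $3L_0$ turns. The final simple run therefore begins by step $4L_0^2$. As $L\ge\ell^{250}$, it reaches distance $9L_0^2$ from its own start.

In both cases, $\rho$ has a simple sub-run $P$ that begins at a first passage of $\rho$ and advances a further $\ell^7$ cells in the same direction. Divide its initial part into eight consecutive pieces, each advancing $r^2\ell^6$ cells. Each piece that does not contain the altered entry is an $\ell^6$-ladder.

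*No rung of these pieces has been traversed by step $t$.* Such a traversal would have scanned a copy of a word of length $\ell^6-1$ that lies within distance $L$ of the head after step $t$. This contradicts the newness of $t$.

*At most five pieces contain an entry of $\gamma$.* If $\rho$ meets $\gamma$, their unaltered entries form a tree. The altered entry cuts $P$ into at most two parts, and each part meets $\gamma$ in a common sub-run. This sub-run has been traversed, so it contains no rung and meets at most two pieces. The altered entry accounts for at most one more piece.

Hence three pieces are ladders all of whose entries were used before $\tau$. The history before $\tau$ is the same in $M$ and in $M^x$. By Lemma 7(ii), each of the three meets $Z$. So $\rho$ has a simple sub-run from $Z$ to $Z$ that contains the middle ladder. The probe is therefore dangerous, a contradiction.

It follows that $\Pr(E(\tau,t))\le n^{-0.04}+2H^{-5}$. Summing over $\tau$ and $t$, the expected number of new times with $C_t\ne\emptyset$ is $O(TH^{-4})=o(n/L^{c_1})$. This proves (6) and Proposition 8. ∎

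## 6. The weight of an entry

For an entry $e$ and a fixed $k$, define
$$W_k(e)=2\sum_q\mu\{v:\text{the run from }(q,v)\text{ uses }e\text{ at step }k\}.$$
The average of $W_k$ over the $2n$ entries is exactly 1. Also, $W_k(e)=0$ exactly when no run on any tape uses $e$ at step $k$.

Let $N_w(e)$ count the pairs $(q,s)$ with $s<L$ such that the run from $(q,w)$ uses $e$ at step $s$.

**Lemma 10.** *There are constants $\delta_k\to0$ such that, for each fixed $k$ and except with negligible probability,*
$$f_w:=\sum_e\big|2N_w(e)/L-W_k(e)\big|\le\delta_kn\qquad\text{for all }w.$$
*Moreover $\mathbb E\sum_eW_k(e)^2=O(n)$.*

*Proof.* Let $R_i$ be the number of sites visited by an $i$-step simple random walk, and put $\kappa_k=\sum_{i\le k}\mathbb E2^{-R_i}$. Then $\kappa_\infty<\infty$, because $\Pr(R_i\le i^{1/3})=O(e^{-ci^{1/3}})$.

We compute second moments by revealing two runs from independent uniform states and asking whether they use the same entry at specified steps. The outcomes in which they do so with two collisions, or with a first run that is not tame, have probability $n^{-2+o(1)}$.

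In every other outcome in which they share an entry, the second run collides once with the first and then follows it to that entry. A specified collision has probability $1/n$. Lemma 4 with $\Lambda=L$ gives
$$\mathbb E\sum_eN_w(e)^2\le nL^2(\kappa_\infty+o(1)),\qquad\mathbb E\sum_eN_w(e)W_k(e)=2nL(\kappa_k+o(1)).$$
An ideal run on a uniform tape has a uniform tape at every step. So the same calculation gives $\mathbb E\sum_eW_k(e)^2=4n(\kappa_k+o(1))$.

Expanding the square and applying Cauchy–Schwarz,
$$\mathbb Ef_w\le n\sqrt{8(\kappa_\infty-\kappa_k)+o(1)}.$$

On the tables that satisfy (2) with $D=L$, the function $f_w$ is $L^{O(1)}$-Lipschitz for the Hamming distance. Extend it to all tables with the same Lipschitz constant and with values in $[0,4n]$.

McDiarmid's inequality [9] says that a $c$-Lipschitz function of $m$ independent variables deviates from its mean by $x$ with probability at most $2\exp(-2x^2/(mc^2))$. Take $x=n^{2/3}$ and a union bound over $w$. The lemma follows with $\delta_k=3\sqrt{\kappa_\infty-\kappa_k}$. ∎

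**Lemma 11.** *For every $\varepsilon>0$ there is $\eta>0$ such that, for every sufficiently large fixed $k$ and a uniform entry $e$,*
$$\limsup_{n\to\infty}\Pr\big(0<W_k(e)<\eta\big)\le\varepsilon.$$

*Proof.* Form a tree whose nodes at depth $i$ are the runs of $i+1$ steps, on any tape, that end with $e$. A child prepends one entry. Give a node that scans $R$ cells the weight $2^{1-R}$. Then $W_i(e)$ is the total weight at depth $i$.

Up to any fixed depth, this tree converges in law to the following branching process. For each read bit, written bit and move, a node has an independent Poisson$(1/4)$ number of candidate predecessors.

- If a candidate's cell is scanned by the node's run, the candidate is a child only if it writes the bit required there. It has the weight of its parent.
- Otherwise it is always a child, with half the weight of its parent. Call such a child *extending*.

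The convergence holds because the binomial numbers of incoming entries tend to independent Poisson variables, and whp no state is met twice.

In the limit process the total weight $W_i$ is a nonnegative martingale, with limit $W_\infty$. Each of the two directions carries half of the expected weight of a node's children. So, when lines of descent are counted by expected weight, the head performs a simple random walk.

We claim that each extending node contributes positively to $W_\infty$ with probability at least an absolute constant $c>0$. Normalize its weight to 1, and suppose that its cell is the right end of the scanned interval.

Along a line of descent, let $m_j$ be the maximal displacement in the first $j$ generations. The weight at generation $j$ is at most $2^{-m_j}$. There is a constant $b$ such that a simple random walk satisfies $m_j\ge j^{1/4}-b$ for all $j$ with probability at least $1/2$. This follows by summing the bound $O(j^{-1/4})$ over dyadic $j$.

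Let $W_i^*$ be the total weight at generation $i$ of the lines that satisfy this inequality so far. Then $\mathbb EW_i^*\ge1/2$. Split pairs of lines at their last common node. For Poisson offspring, the expected sum of weight products over ordered pairs of distinct children is the square of the parent's weight. Therefore
$$\mathbb E(W_i^*)^2\le\sum_{j\ge0}2^{\,b-j^{1/4}}<\infty.$$
The Paley–Zygmund inequality gives $\Pr(W_i^*\ge1/4)\ge c$ for every $i$. This proves the claim.

Descent through non-extending children is dominated by a critical Poisson branching process, which dies out. So if the tree is infinite, it has extending nodes in infinitely many generations. The conditional probability of $W_\infty>0$ is then at least $c$ infinitely often. By Lévy's zero–one law, $W_\infty>0$ almost surely on survival.

Hence $\limsup_k\Pr(0<W_k<\eta)\le\Pr(0<W_\infty\le\eta)$, which tends to 0 with $\eta$. ∎

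## 7. Proofs of Theorems 1 and 3

Fix $C$ and $k$. Let $e$ be a uniform entry, independent of $M$. Let $A$ be the event that $\sigma>Cn$ and that $e$ is not used by step $Cn$. We first show that, for large $n$,
$$\mathbb E\big[W_k(e)\mathbf 1_A\big]\le7/C+\delta_k.\tag{7}$$

For $0\le i<Cn/(3L)-1$, let $\tau_i$ be the first fresh time at or after $3Li$. Let $A_i$ be the event that $\tau_i<\sigma$ and that $e$ is not used by step $\tau_i$. Then $A\subseteq A_i$.

Resample at $\tau_i$. By (2), the runs that are not simple or that visit $q_{\tau_i}$ contribute only $L^{O(1)}$ to $\sum_eN_w(e)$. So Lemma 10 gives
$$\Pr\big(A_i\text{ holds and the }L\text{-window after }\tau_i\text{ uses }e\big)\ge\frac L{2n}\Big(\mathbb E\big[W_k(e)\mathbf 1_{A_i}\big]-\delta_k\Big).$$
The events on the left are disjoint. Summing over $i$ proves (7).

**Proof of Theorem 1.** Given $\varepsilon$, take $\eta$ from Lemma 11. Then choose $k$ and $C$ large enough that Lemma 11 applies and $7/C+\delta_k\le\varepsilon\eta$. By (7),
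$$\Pr\big(A\text{ and }W_k(e)>0\big)\le2\varepsilon+o(1).$$

The marks are independent of $M$, and their expected number is less than 2. So with probability at least $1-4\varepsilon-o(1)$, one of the following holds.

- A marked entry is used by step $Cn$. Then the program halts.
- $\sigma\le Cn$. By Proposition 8, whp the program has then halted or repeated a configuration.
- Every marked entry has $W_k=0$. Then no halting computation has more than $k$ steps, since its last $k+1$ steps would form a run of $M$ that uses a marked entry at step $k$.

Adjusting $\varepsilon$ and $C$ proves the theorem. ∎

**Proof of Theorem 3.** With probability tending to $e^{-2}$ no entry is marked. This gives the upper bound.

For the lower bound, count the directed cycles of $M$ that are loops on some tape. The moves and written bits of a loop determine the bits it reads: each step reads what was last written on its cell, in cyclic order. So the expected number of loops of length $2m$ is at most $\frac1{2m}\binom{2m}m4^{-m}$. These numbers sum to $\ln2$. Hence $M$ has no loop with probability at least $1-\ln2>0.3$.

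The average of $W_k$ is 1 for every $M$, so Proposition 8 gives $\mathbb E[W_k(e)\mathbf 1_{\sigma>Cn}]\ge0.3$ for large $n$. Choose $k$ and $C$ so that the right side of (7) is at most $0.1$. Then
$$\mathbb E\big[W_k(e)\mathbf 1_{e\text{ is used}}\big]\ge0.2.$$
By Cauchy–Schwarz and Lemma 10, the blank run uses $e$ with probability at least a constant $c>0$.

Thus the number $V\le2n$ of entries used by the blank run has mean at least $2cn$. By concavity,
$$p_n=\mathbb E\Big[1-\big(1-\tfrac1{n+1}\big)^V\Big]\ge c\,(1-e^{-2})-o(1).\qquad∎$$
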